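\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{Maintaining Kernels: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Complexity theory and logic}
\keywords{Dynamic complexity, parameterised complexity, kernelisation}
\nolinenumbers
\hideLIPIcs

\newcommand{\N}{\mathbb{N}}
\newcommand{\FOar}{\ensuremath{\mathsf{FO}(+,\times)}}
\newcommand{\DynFO}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\DynFOar}{\ensuremath{\mathsf{DynFO}(+,\times)}}
\newcommand{\ParaSD}{\textsf{\upshape para-S-DynFO}}
\newcommand{\ParaTD}{\textsf{\upshape para-T-DynFO}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\inp}{\mathcal{I}}
\newcommand{\prog}{\mathcal{P}}
\newcommand{\kmax}{k_{\mathrm{max}}}

\begin{document}
\maketitle

\begin{abstract}
Schmidt, Schwentick, Vortmeier, Zeume and Kokkinis related the parameterised extensions of \DynFO{} to kernels that can be maintained with first-order formulas. This paper gives a short and complete proof of their theorem. Both directions of its main equivalence come from one lemma, which says that a computable function is first-order definable once the domain is large enough. Applied to the query, the lemma turns a kernel into a dynamic program whose advice is a bare set. Applied to the advice, it turns a dynamic program into a kernel.
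\end{abstract}

\section{Introduction}

A kernelisation replaces an instance of a parameterised problem by an equivalent one whose size is bounded in terms of the parameter. Among decidable problems, those with a polynomial-time kernelisation are exactly the fixed-parameter tractable ones.

Schmidt, Schwentick, Vortmeier, Zeume and Kokkinis~\cite{SSVZK} found a counterpart of this fact for inputs that change. They extended the class \DynFO{} of Patnaik and Immerman~\cite{PI} by parameterised advice (\ParaSD) and by parameterised iteration (\ParaTD). Their kernelisation theorem~\cite[Section~5.3]{SSVZK} has three implications. A maintainable kernel places a query in \ParaSD. For explicit parameters the converse holds. For queries in \PSPACE, a maintainable kernel also places the query in \ParaTD.

The original proof uses a separate argument for each implication. The first stores a table of small instances in the advice and combines the advice for different parameter values. The second finds the largest parameter value whose advice can be computed within the domain, extracts this advice from an encoded Turing machine computation, and simulates the given program with a capped parameter. The third invokes the characterisation of \PSPACE{} by iterated first-order formulas.

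We replace these arguments by one observation: a step of a counter machine is first-order definable. With counters stored as elements, a formula can guess a whole run (Lemma~\ref{lem:run}). This gives the first two implications, without a table, a largest parameter value or a cap. With counters stored as relations, the run can be carried out step by step, which gives the third. Our only other tool is a short hashing lemma that numbers the elements of a kernel. That step is left implicit in~\cite{SSVZK}, and it can be skipped for kernels that occupy an initial segment of the domain. The tools are proved in Section~\ref{sec:small} and the theorem in Section~\ref{sec:kernel}. No result of~\cite{SSVZK} is used.

\subparagraph*{Related work}
The ingredients are classical, and our contribution is their arrangement. Treating large and small domains separately is standard in parameterised complexity, see~\cite{FG}. Static versions of the equivalence were proved by Chen and Flum~\cite{CF} and by Bannach and Tantau~\cite[Theorem~2.3]{BT}. From both we take the idea of running one copy of an algorithm per parameter value. Lemma~\ref{lem:run} is a finite form of G\"odel's theorem that computable functions are $\Sigma_1$-definable; see Chen, M\"uller and Yokoyama~\cite{CMY} for this theorem in a parameterised setting. Guessing a computation as a single element already occurs in the converse direction of~\cite{SSVZK}. Hashing small sets injectively goes back to Fredman, Koml\'os and Szemer\'edi~\cite{FKS} and underlies parallel colour-coding~\cite{BST}. Our hash functions are a variant of those of Dietzfelbinger~\cite{D}. The step-by-step simulation follows the usual proof that iteration captures \PSPACE~\cite[Theorem~10.13]{I}.

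\section{Preliminaries}

We write $[n]$ for $\{0,\ldots,n-1\}$. Structures are finite and relational, and $|\inp|$ is the size of the domain of $\inp$. A Boolean query $Q$ is an isomorphism-closed class of structures over a schema $\tau$. A parameterisation $\kappa$ assigns a natural number to each $\tau$-structure.

All formulas are \FOar-formulas: the domain is identified with $[n]$, and $<$, $+$ and $\times$ are built in. We use two standard facts for $n\ge2$, see~\cite{S,I}. The predicate ``bit $i$ of $z$ is $1$'' is definable, and so is arithmetic on $[n^d]$ for fixed $d$, with numbers written as $d$-tuples in base $n$.

\subparagraph*{Dynamic Complexity}
A dynamic program keeps auxiliary relations for an input structure $\inp$. The domain is fixed, and the input relations are empty at the start. For each change operation in a set $\Delta$, update formulas define the new auxiliary relations from the old state and the changed tuple. Initial values are given by rules of the same kind.\footnote{In~\cite{SSVZK} auxiliary relations formally start empty, but the proofs use such an initialisation. For the programs below it only matters before the first change, as initial values can be substituted into the first update.} A program \emph{maintains} $Q$ if a distinguished auxiliary bit always tells whether $\inp\in Q$. These programs define \DynFOar. Whatever is definable from the current state can be maintained as well, by substituting the update formulas into its definition.

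\subparagraph*{Parameterised Dynamic Complexity}
We follow~\cite{SSVZK}. An \emph{advice} is a computable map $\pi$ from $\N$ to structures over a fixed schema, where $\pi(k)$ has domain $[|\pi(k)|]$. A program with advice is started with a bound $\kmax$ and works on the \emph{extended domain} $[n+|\pi(\kmax)|]$, in which the advice structure is placed after the $n$ input elements. It has to be correct as long as the parameter has never exceeded $\kmax$. The class \ParaSD{} consists of the triples $(Q,\kappa,\Delta)$ maintained by such programs.

For \ParaTD{} there is no advice, but an update rule may be a \emph{first-order program}. This is a finite list of formulas, each defining a work relation. The work relations start empty and are redefined simultaneously, round by round, and one of them holds the result. A fixed point must be reached within $g(\kappa(\inp))$ rounds, where $g$ is computable and $\inp$ is the changed input.

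The parameter is \emph{explicit} if inputs are pairs $\inp=(\inp',k)$ with $\kappa(\inp)=k$. Here $k$ is encoded in a usual way, say as an element or as a set of binary digits. Thus, given $j<n$, formulas can define the encoding of $j$ and test whether $k=j$. Initially $\inp'$ is empty and $k$ may have any admissible value. The operations in $\Delta_\tau$ insert and delete single tuples of $\inp'$, and those in $\pm1$ change $k$ by one.

\subparagraph*{Counter Machines}
A counter machine has finitely many counters and numbered instructions. An instruction increments a counter, decrements it if it is positive, branches on whether it is zero, or halts. A \emph{configuration} is the tuple of the instruction number and the counter values. Counter machines compute all computable functions $\N^q\to\N^r$. Moreover, a Turing machine that uses $s$ tape cells, including its input, is simulated with counters of $O(s)$ bits, by storing the tape on either side of the head as a number~\cite{M,FMR}.

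\section{Computing with Small Structures}\label{sec:small}

Consider a structure with domain $V\subseteq\N$ and relations $R_1,\ldots,R_s$, and let $b$ be least with $V\subseteq[b]$. Its \emph{code} is the tuple $\bar z=(z_0,\ldots,z_s)$ with
\[
 z_0=\sum_{x\in V}2^x
 \qquad\text{and}\qquad
 z_i=\sum_{\bar x\in R_i}2^{\langle\bar x\rangle},
\]
where $\langle\bar x\rangle$ is the number with digits $\bar x$ in base $b$. Since $b$ is the number of binary digits of $z_0$, formulas can recognise codes and read off their structures. They can therefore quantify over all structures whose codes consist of domain elements.

\begin{lemma}\label{lem:run}
For every computable $F\colon\N^q\to\N^r$ there are a formula $\varphi_F(\bar x,\bar y)$ and a computable $g_F\colon\N^q\to\N$ such that, on every domain $[n]$ with $n\ge2$:
\begin{enumerate}[(a)]
\item if $\varphi_F(\bar x,\bar y)$ holds, then $\bar y=F(\bar x)$;
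\item if $n\ge g_F(\bar x)$, then $\bar x$ and $F(\bar x)$ are tuples over $[n]$ and $\varphi_F(\bar x,F(\bar x))$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a counter machine for $F$. Its successor relation on configurations is definable, by a case distinction over the instructions. Let $\varphi_F(\bar x,\bar y)$ say that there is a code of a structure $(V,S)$, where $S$ is a set of configurations such that
\begin{itemize}
\item $S$ contains the initial configuration for $\bar x$,
\item $S$ contains the successor of each of its non-halting members, and
\item $S$ has exactly one halting member, and the output of that member is $\bar y$.
\end{itemize}
By the first two conditions $S$ contains the whole run on $\bar x$. This run halts, so the third condition gives (a).

For (b), let $S$ be the set of configurations of the run and $V$ the set of numbers occurring in them. The code of $(V,S)$ can be computed from $\bar x$, and we let $g_F(\bar x)$ be its largest entry plus one. If $n\ge g_F(\bar x)$, then this code is a witness in $[n]$, and $V\subseteq[n]$ because $x<2^x$.
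\end{proof}

A structure with few elements still has a large code if its elements are large. The next lemma renames them.

\begin{lemma}\label{lem:hash}
Let $U\subseteq[M]$ have at most $H$ elements, where $M,H\ge1$, and let $m=2H^2$. For some $a<Mm$, the map $x\mapsto\lfloor ax/M\rfloor\bmod m$ is injective on $U$.
\end{lemma}

\begin{proof}
Choose $a\in[Mm]$ uniformly at random, and let $x>y$ be in $U$. If $x$ and $y$ have the same image, then $a(x-y)$ is congruent modulo $Mm$ to an integer in $(-M,M)$. Let $e=\gcd(x-y,Mm)$, so $e<M$. The residue of $a(x-y)$ is uniformly distributed over the $Mm/e$ multiples of $e$ in $[Mm]$, whereas $(-M,M)$ contains at most $2M/e+1\le3M/e$ multiples of $e$. Hence $x$ and $y$ collide with probability at most $3/m$, and some pair collides with probability at most $\binom H2\cdot3/m<1$.
\end{proof}

\section{Kernelisation}\label{sec:kernel}

A \emph{kernelisation} of $(Q,\kappa)$ is a computable map $K$ on $\tau$-structures such that $K(\inp)\in Q\Leftrightarrow\inp\in Q$ and $|K(\inp)|\le h(\kappa(\inp))$, for some computable $h$. A program \emph{maintains} $K$ if distinguished auxiliary relations always describe an isomorphic copy of $K(\inp)$. The domain $U$ of this copy may be any set of $d$-tuples, for a fixed $d$, and we regard it as a subset of $[n^d]$.

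\begin{theorem}[\cite{SSVZK}]\label{thm:main}
Let $(Q,\kappa,\Delta)$ be a Boolean dynamic parameterised query over $\tau$.
\begin{enumerate}[(a)]
\item If $Q$ is decidable and some kernelisation of $(Q,\kappa)$ is maintainable under $\Delta$ in \DynFOar, then $(Q,\kappa,\Delta)\in\ParaSD$. Conversely, if $(Q,\kappa,\Delta)\in\ParaSD$, the parameter is explicit and $\Delta=\Delta_\tau\cup\pm1$, then such a kernelisation exists.
\item If $Q\in\PSPACE$ and some kernelisation of $(Q,\kappa)$ is maintainable under $\Delta$ in \DynFOar, then $(Q,\kappa,\Delta)\in\ParaTD$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{From a kernel to advice.} We apply Lemma~\ref{lem:run} to the characteristic function $F$ of the set of codes of structures in $Q$. Let $\prog$ maintain a kernelisation with size bound $h$. Given $\kmax$, put $H=1+\max_{k\le\kmax}h(k)$ and $m=2H^2$. The advice is a bare set, marked by a unary relation. Its size is the maximum of $m$ and of the values $g_F(\bar z)$, for the finitely many codes $\bar z$ of $\tau$-structures whose domain is a subset of $[m]$. This size is computable from $\kmax$.

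The new program runs $\prog$ on the input elements. Its answer is the truth value, on the extended domain, of the following sentence.
\begin{quote}
There are an element $\ell\ge1$, a number $a<n^d\ell$ and a code $\bar z$ with $\varphi_F(\bar z,1)$, such that $x\mapsto\lfloor ax/n^d\rfloor\bmod\ell$ is an isomorphism from the kernel onto the structure with code $\bar z$.
\end{quote}
This is first-order, since all numbers involved are polynomially bounded in the size of the extended domain. If the sentence holds, the kernel is in $Q$ by Lemma~\ref{lem:run}(a). Suppose conversely that the kernel is in $Q$. It has at most $H$ elements, so for $\ell=m$ Lemma~\ref{lem:hash} provides an $a$ that maps it isomorphically onto a structure whose domain is a subset of $[m]$. The code $\bar z$ of that structure satisfies $\varphi_F(\bar z,1)$, by Lemma~\ref{lem:run}(b) and the size of the advice.

\medskip\noindent
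\emph{From advice to a kernel.} Let $\prog$ maintain $Q$ with advice $\pi$. This time we apply Lemma~\ref{lem:run} to the function $F$ that maps $j$ to the code of $\pi(j)$. Fix a yes-instance and a no-instance of $Q$, and let $c\ge2$ bound their sizes. (If one kind does not exist, it will not be needed.) Call $j$ \emph{ready} if $j<n$, $n\ge c$ and $\exists\bar z\,\varphi_F(j,\bar z)$ holds on $[n]$. For ready $j$, the witness $\bar z$ is the code of $\pi(j)$, and in particular $|\pi(j)|<n$.

For every ready $j$ we run a copy of $\prog$ with $\kmax=j$ on the input $(\inp',j)$. Each copy receives all changes of $\inp'$ and ignores all changes of $k$. Its parameter is always $j$, so it always knows whether $(\inp',j)\in Q$.

One \DynFOar-program runs all copies together. It gives each auxiliary relation of $\prog$ an extra argument $j$, and it writes elements of $[n+|\pi(j)|]\subseteq[n^2]$ as pairs. Apart from auxiliary relations, the rules of copy $j$ refer only to $\inp'$, the encoding of $j$, the advice $\pi(j)$ and arithmetic on the extended domain. All of these are definable from $j$ and the input; for the advice, decode $\bar z$ and shift it by $n$. So it suffices to substitute these definitions into the rules of $\prog$ and to bound all variables by $n+|\pi(j)|$.

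If the current parameter $k$ is ready, we output the fixed yes- or no-instance, according to the answer of copy $k$. Otherwise we output $(\inp',k)$ itself, and then $n<\max(c,g_F(k))$ by Lemma~\ref{lem:run}(b). In both cases the output is definable from the state, is equivalent to the input, and has at most $\max(c,g_F(k))$ elements. It depends only on the current input, and it can be computed by simulating the program on insertions that build $\inp'$. Thus we maintain a kernelisation. This completes (a).

\medskip\noindent
\emph{From a kernel to iteration.} For (b), we maintain the kernel and decide it from scratch after each change. Let $U$ be its domain and $u=|U|\le h(\kappa(\inp))$. There are finitely many isomorphism types with $u\le1$, and a fixed sentence handles them. For $u\ge2$, view the kernel as a structure on $[u]$, in the order of $U$. As $Q\in\PSPACE$, some counter machine decides $Q$ on the codes of such structures with counters of at most $u^c$ bits. Here $c\ge1$ is a constant, which we take at least as large as all arities in $\tau$.

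Store each counter as a subset of $U^c$, which contains the $i$-th tuple in lexicographic order if and only if bit $i$ is $1$. The entries of the code are then just $U$ and the relations of the kernel, padded on the left with the least element of $U$. Every instruction is first-order. A counter is zero if it is empty, an increment flips the bits all of whose lower bits are $1$, and a decrement of a positive counter flips the bits all of whose lower bits are $0$.

The first-order program has these work relations and one flag per instruction. In the first round, when no flag is set, it loads the initial configuration. Each later round executes one instruction, or changes nothing if the machine has halted. The result is whether the machine has accepted. A halting run repeats no configuration. So, for $L$ instructions and $t$ counters, the fixed point is reached within $L\cdot2^{t\cdot h(\kappa(\inp))^c}+2$ rounds.
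\end{proof}

Decidability is not listed in the statement in~\cite{SSVZK}, but it is a hypothesis of the table lemma used in the proof there, and it cannot be dropped. To see this, let $\kappa(\inp)=|\inp|$ and let $Q$ ask whether $|\inp|$ lies in a fixed undecidable set. The identity is a maintainable kernelisation, but a program with computable advice would decide the set.

\section{Conclusion}

We derived both directions of the equivalence from Lemma~\ref{lem:run}, and part (b) from the same counter machines. We did not try to keep the computable bounds small, and ours may be larger than those in~\cite{SSVZK}.

The proof gives slightly more than the theorem. The converse in (a) never passes a parameter change to the given program, so the kernel can be maintained even if $k$ jumps arbitrarily. Also, the two directions of (a) can be applied one after the other. This shows that, for explicit parameters and $\Delta=\Delta_\tau\cup\pm1$, every query in \ParaSD{} can be maintained with a bare set as advice.

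\end{document}
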